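\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cW{\mathcal{W}}
\def\Tr{\mathrm{Tr}\,}
\def\tr{\mathrm{tr}}
\def\sa{\mathrm{sa}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\allowdisplaybreaks

\centerline{\LARGE Maximal $f$-divergences in von Neumann algebras:}
\medskip
\centerline{\LARGE An elementary approach}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\medskip

\begin{abstract}
We give a short proof of Hiai's theorem that the maximal $f$-divergence on a von Neumann
algebra, defined by regularization, equals a spectral integral and also equals the least
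classical $f$-divergence of a reverse test. The proof uses cyclic representations, the
spectral theorem and the Hahn--Banach theorem. Operator convexity enters once, through its
defining inequality, and no integral representation of $f$ is needed. The same argument
expresses the divergence as a supremum of linear functionals, which gives monotonicity under
positive maps, joint convexity, weak lower semicontinuity and martingale convergence.
\end{abstract}

\section{Introduction}

Let $f$ be an operator convex function on $(0,+\infty)$. Among the quantum extensions of the
classical $f$-divergence that decrease under channels there is a largest one, the
\emph{maximal $f$-divergence}. For positive definite matrices it is
$$
\widehat S_f(\rho\|\sigma)=\Tr\sigma f(\sigma^{-1/2}\rho\sigma^{-1/2}),
$$
and the choice $f(t)=t\log t$ gives the relative entropy of Belavkin and Staszewski \cite{BS}.
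Matsumoto \cite{Ma} characterized it through \emph{reverse tests}, which are preparations of
$\rho,\sigma$ from a pair of classical densities $p,q$. See \cite{LBR} for a simple account of
the matrix case.

Hiai \cite{Hi2} (see also \cite{Hi3}) defined $\widehat S_f$ on an arbitrary von Neumann
algebra, first for functionals that dominate each other up to constants and then by a limit.
His main result \cite[Theorems 4.2 and 6.3]{Hi2} is that this limit has the two descriptions
\begin{align}
\widehat S_f(\rho\|\sigma)
&=\int_{[0,1]}(1-t)f\biggl(\frac{t}{1-t}\biggr)\,d\nu_{\rho,\sigma}(t), \label{F-1.1}\\
\widehat S_f(\rho\|\sigma)
&=\min\{S_f(p\|q):(\Psi,p,q)\mbox{ is a reverse test for }\rho,\sigma\}. \label{F-1.2}
\end{align}
Here $\nu_{\rho,\sigma}$ is the spectral distribution of the Radon--Nikodym derivative of
$\rho$ with respect to $\rho+\sigma$. The proof of \eqref{F-1.1} in \cite{Hi2} splits $f$ into
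two parts and passes to the limit term by term in a L\"owner-type integral representation.
Formula \eqref{F-1.2} is then deduced from monotonicity, which rests on Choi's Jensen
inequality for a positive map constructed in Haagerup's $L^1$-space. Lower semicontinuity and
martingale convergence need further approximations of $f$.

Later work has taken several routes. Hiai, Ueda and Wada \cite{HUW} extended the functional
calculus of Pusz and Woronowicz \cite{PW1,PW2} to unbounded values, and obtained variational
expressions from integral representations of $f$. Hollands and Ranallo \cite{HR} gave such
expressions on von Neumann algebras for operator monotone functions. Okayasu \cite{Ok} took an
operator-valued form of \eqref{F-1.1} as the definition and derived its properties from the
theory in \cite{HUW}. These include weak lower semicontinuity, which was left open in
\cite{Hi2}. Minimal reverse tests and lower semicontinuity are also treated by Hiai, Mosonyi
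and Tomamichel \cite[Appendix D]{HMT}, using weak* compactness.

Our aim is to prove \eqref{F-1.1}, \eqref{F-1.2} and their consequences directly from Hiai's
definition, with none of these theories. We do so by proving them together with a third formula,
\begin{align}\label{F-1.3}
\widehat S_f(\rho\|\sigma)
=\sup\{\rho(a)+\sigma(b):a=a^*,\ b=b^*,\ sa+b\le f(s)1\mbox{ for all }s>0\}.
\end{align}
Section 2 fixes the definition. In Section 3 we represent $\rho,\sigma$ by operators $T,1-T$ in
the commutant of a representation. A single computation shows that the resulting spectral
integral is at least $\widehat S_f$, with equality for a cyclic representation, and this gives
\eqref{F-1.1} (Theorem \ref{T-3.3}). In Section 4 the Hahn--Banach theorem produces a $T$ whose
integral is at most the supremum in \eqref{F-1.3}. That supremum is at most the divergence of
any reverse test, and one reverse test has the value \eqref{F-1.1}. This closes a circle of
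inequalities (Theorem \ref{T-4.5}). Section 5 reads off the basic properties from
\eqref{F-1.3}, and Section 6 contains two comments on the proof.

The ingredients have precedents. Representing two positive forms by commuting operators, and
comparing such representations by compression, goes back to \cite{PW1,PW2}. The closest
statement to our Lemma \ref{L-3.2} is the inequality for non-minimal realizations in
\cite[\S3]{Ok}, which is deduced there from \cite{HUW}. The averaging with a symmetry in its
proof is the classical device behind Davis's inequality \cite{Da}. Formula \eqref{F-1.3} is
Matsumoto's dual formula for matrices. He also extended it, under restrictions, to separable
Hilbert spaces, by Lagrange duality on a tensor product with a space of continuous functions
\cite[\S9]{Ma}. Lemma \ref{L-4.2} is a $C^*$-algebraic version of that idea, modeled on the
Hahn--Banach proof of Choquet's theorem \cite{Ph}. The optimal reverse test is that of
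\cite{Ma,Hi2}. What we claim as new is the short proof obtained by combining these ideas.

\section{Definition and conventions}

Normality plays almost no role, so we work with a non-zero unital $C^*$-algebra $\cA$ and its
cone $\cA_+^*$ of positive linear functionals. By the \emph{normal case} we mean that $\cA=M$ is
a von Neumann algebra and that the given functionals lie in $M_*^+$. Representations are unital,
inner products are linear in the second variable, and $0\cdot\infty=0$.

We use the following standard facts \cite[Theorems 2.3.16 and 2.3.19]{BR}. Each
$\sigma\in\cA_+^*$ has a cyclic representation $(\pi_\sigma,\cH_\sigma,\xi_\sigma)$, unique up to
unitary equivalence. If $\beta\sigma\le\rho\le\alpha\sigma$ with $0\le\beta\le\alpha$, there is a
unique $T_{\rho/\sigma}\in\pi_\sigma(\cA)'$ such that
\begin{align}\label{F-2.1}
\rho(x)=\<\xi_\sigma,T_{\rho/\sigma}\pi_\sigma(x)\xi_\sigma\>,\qquad x\in\cA,
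\end{align}
and it satisfies $\beta\le T_{\rho/\sigma}\le\alpha$. In the normal case $\pi_\sigma$ is normal.

Fix an operator convex function $f$ on $(0,+\infty)$. In particular,
\begin{align}\label{F-2.2}
f\biggl(\frac{Y_1+Y_2}{2}\biggr)\le\frac{f(Y_1)+f(Y_2)}{2}
\end{align}
for positive invertible operators $Y_1,Y_2$. Write $\rho\sim\sigma$ if
$\delta\sigma\le\rho\le\delta^{-1}\sigma$ for some $\delta>0$.

\begin{definition}\label{D-2.1}\rm
For $\rho\sim\sigma$ put
$\widehat S_f^{\,0}(\rho\|\sigma):=\<\xi_\sigma,f(T_{\rho/\sigma})\xi_\sigma\>$. For arbitrary
$\rho,\sigma\in\cA_+^*$ and $\eps>0$, the functionals $\rho_\eps:=\rho+\eps(\rho+\sigma)$ and
$\sigma_\eps:=\sigma+\eps(\rho+\sigma)$ satisfy $\rho_\eps\sim\sigma_\eps$, and we put
\begin{align}\label{F-2.3}
\widehat S_f(\rho\|\sigma):=\lim_{\eps\searrow0}\widehat S_f^{\,0}(\rho_\eps\|\sigma_\eps).
\end{align}
\end{definition}

Theorem \ref{T-3.3} will show that the limit exists and extends $\widehat S_f^{\,0}$. Theorem
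\ref{T-5.1}\,(iv) will show that any $\eta\sim\rho+\sigma$ may replace $\rho+\sigma$ in the
regularization.

\begin{remark}\label{R-2.2}\rm
In the normal case this is the definition of \cite{Hi2}. There, for $\rho\sim\sigma$, one takes
the densities $h_\rho,h_\sigma$ in Haagerup's space $L^1(M)$, the support $e$ of $\sigma$, and
the element $A\in eMe$ with $h_\rho^{1/2}=Ah_\sigma^{1/2}$. The divergence is defined as
$\sigma(f(A^*A))$. Now the cyclic representation of $\sigma$ is left multiplication on
$L^2(M)e$, with $\xi_\sigma=h_\sigma^{1/2}$, and
$$
\<h_\sigma^{1/2},xh_\sigma^{1/2}A^*A\>=\tr(xh_\sigma^{1/2}A^*Ah_\sigma^{1/2})=\rho(x).
$$
So $T_{\rho/\sigma}$ is right multiplication by $A^*A$. Hence $f(T_{\rho/\sigma})$ is right
multiplication by $f(A^*A)$, and $\widehat S_f^{\,0}(\rho\|\sigma)=\sigma(f(A^*A))$. Haagerup's
spaces will not appear again.
\end{remark}

Define
$$
k(t):=(1-t)f\biggl(\frac{t}{1-t}\biggr)\quad(0<t<1),\qquad
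k(0):=f(0^+),\qquad k(1):=\lim_{s\to+\infty}\frac{f(s)}{s}.
$$
Since $f$ is convex, $k:[0,1]\to(-\infty,+\infty]$ is continuous, and therefore bounded below.
For $p,q\ge0$ let $F(p,q):=(p+q)k(p/(p+q))$, with $F(0,0):=0$. Thus $F(p,q)=qf(p/q)$ when
$p,q>0$. The \emph{classical $f$-divergence} of $p,q\in L^1(X,\mu)_+$ is
$S_f(p\|q):=\int_XF(p,q)\,d\mu$.

Convexity of $f$ gives $F(p+\delta,q+\delta)\le F(p,q)+\delta f(1)$ for $p,q,\delta>0$. Hence
the continuous real functions
$$
k_\eps(t):=F(t+\eps,1-t+\eps)=(1+2\eps)\,k\biggl(\frac{t+\eps}{1+2\eps}\biggr),\qquad\eps>0,
$$
satisfy
\begin{align}\label{F-2.4}
k_\eps(t)-\eps f(1)\ \nearrow\ k(t)\quad\mbox{as }\eps\searrow0,\qquad t\in[0,1].
\end{align}

\section{Integral formula}

In this section and the next, $\rho,\sigma\in\cA_+^*$ are arbitrary and $\eta:=\rho+\sigma$.

\begin{definition}\label{D-3.1}\rm
A \emph{realization} $(\pi,\cH,\xi,T)$ of $\rho,\sigma$ consists of a representation $\pi$ of
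$\cA$ on $\cH$, a vector $\xi\in\cH$ and an operator $T\in\pi(\cA)'$ with $0\le T\le1$, such that
$$
\rho(x)=\<\xi,T\pi(x)\xi\>,\qquad\sigma(x)=\<\xi,(1-T)\pi(x)\xi\>,\qquad x\in\cA.
$$
Its \emph{distribution} is the measure $\nu$ on $[0,1]$ with $\int g\,d\nu=\<\xi,g(T)\xi\>$ for
bounded Borel $g$. The realization is \emph{cyclic} if $\pi(\cA)\xi$ is dense in $\cH$.
\end{definition}

By \eqref{F-2.1}, $(\pi_\eta,\cH_\eta,\xi_\eta,T_{\rho/\eta})$ is the only cyclic realization up
to unitary equivalence. We denote its distribution by $\nu_{\rho,\sigma}$. In the notation of
\cite{Hi2} it is $\|E_{\rho/\rho+\sigma}(\cdot)h_{\rho+\sigma}^{1/2}\|^2$.

\begin{lemma}\label{L-3.2}
For every realization and every $\eps>0$,
$$
\widehat S_f^{\,0}(\rho_\eps\|\sigma_\eps)\le\int k_\eps\,d\nu,
$$
with equality if the realization is cyclic.
\end{lemma}

\begin{proof}
Put $\zeta:=(1-T+\eps)^{1/2}\xi$ and $Y:=(T+\eps)(1-T+\eps)^{-1}$. Then
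$$
\sigma_\eps(x)=\<\zeta,\pi(x)\zeta\>,\qquad\rho_\eps(x)=\<\zeta,Y\pi(x)\zeta\>,\qquad
\<\zeta,f(Y)\zeta\>=\int k_\eps\,d\nu.
$$
Let $P\in\pi(\cA)'$ be the projection onto $\overline{\pi(\cA)\zeta}$, which carries the cyclic
representation of $\sigma_\eps$. Let $U:=2P-1$, a self-adjoint unitary that is the identity on
$P\cH$. The operator $Z:=(Y+UYU)/2\in\pi(\cA)'$ commutes with $P$ and satisfies
$\<\zeta,Z\pi(x)\zeta\>=\rho_\eps(x)$. So its restriction to $P\cH$ is
$T_{\rho_\eps/\sigma_\eps}$, and \eqref{F-2.2} gives
\begin{align}\label{F-3.1}
\widehat S_f^{\,0}(\rho_\eps\|\sigma_\eps)=\<\zeta,f(Z)\zeta\>
\le\tfrac12\bigl\<\zeta,(f(Y)+Uf(Y)U)\zeta\bigr\>=\<\zeta,f(Y)\zeta\>.
\end{align}
If $\xi$ is cyclic then so is $\zeta$, because $(1-T+\eps)^{1/2}$ is invertible in $\pi(\cA)'$.
In that case $U=1$ and equality holds.
\end{proof}

\begin{thm}\label{T-3.3}
The limit \eqref{F-2.3} exists in $(-\infty,+\infty]$, and
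\begin{align}\label{F-3.2}
\widehat S_f(\rho\|\sigma)=\int k\,d\nu_{\rho,\sigma}\le\int k\,d\nu
\end{align}
for the distribution $\nu$ of any realization. If $\rho\sim\sigma$, then
$\widehat S_f(\rho\|\sigma)=\widehat S_f^{\,0}(\rho\|\sigma)$.
\end{thm}

\begin{proof}
Let $\eps\searrow0$ in Lemma \ref{L-3.2}, using \eqref{F-2.4} and monotone convergence for the
finite measures $\nu_{\rho,\sigma}$ and $\nu$. This gives \eqref{F-3.2}. If $\rho\sim\sigma$,
then $\delta\le T_{\rho/\eta}\le1-\delta$ for some $\delta>0$. The proof of the lemma then
applies to the cyclic realization with $\eps=0$, and gives
$\widehat S_f^{\,0}(\rho\|\sigma)=\int k\,d\nu_{\rho,\sigma}$.
\end{proof}

This proves \eqref{F-1.1}. The next corollary, which is not used later, contains
\cite[Theorem 3.4]{Hi2} and removes its assumption $f(0^+)<+\infty$.

\begin{cor}\label{C-3.4}
Suppose that $\rho$ is strongly absolutely continuous with respect to $\sigma$, that is,
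$\pi_\sigma(x)\xi_\sigma\mapsto\rho(x^*x)$ is a well-defined closable quadratic form. Let
$Y=\int_0^\infty s\,dE(s)$ be the positive self-adjoint operator associated with its closure.
Then, with $f(0):=f(0^+)$,
$$
\widehat S_f(\rho\|\sigma)=\int_{[0,+\infty)}f(s)\,d\|E(s)\xi_\sigma\|^2.
$$
\end{cor}

\begin{proof}
The form is invariant under $\pi_\sigma(u)$ for unitary $u\in\cA$, so $Y$ is affiliated with
$\pi_\sigma(\cA)'$. Since $\pi_\sigma(\cA)\xi_\sigma$ is a core for the surjective operator
$(1+Y)^{1/2}$, the vector $\xi:=(1+Y)^{1/2}\xi_\sigma$ is cyclic. Thus
$(\pi_\sigma,\cH_\sigma,\xi,Y(1+Y)^{-1})$ is a cyclic realization. Now apply \eqref{F-3.2} and
the identity $(1+s)k(s/(1+s))=f(s)$.
\end{proof}

\section{Dual formula and minimal reverse test}

\begin{definition}\label{D-4.1}\rm
A \emph{reverse test} $(\Psi,p,q)$ for $\rho,\sigma$ consists of a unital positive map
$\Psi:\cA\to L^\infty(X,\mu)$, where $(X,\mu)$ is a $\sigma$-finite measure space, and functions
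$p,q\in L^1(X,\mu)_+$ such that
$$
\rho(x)=\int_Xp\,\Psi(x)\,d\mu,\qquad\sigma(x)=\int_Xq\,\Psi(x)\,d\mu,\qquad x\in\cA.
$$
In the normal case we also require $\Psi$ to be normal.
\end{definition}

Let $\cW_f(\cA)$ be the set of pairs $(a,b)$ of self-adjoint elements of $\cA$ such that
$sa+b\le f(s)1$ for all $s>0$. Equivalently,
\begin{align}\label{F-4.1}
ta+(1-t)b\le k(t)1,\qquad0<t<1.
\end{align}
This set is non-empty because $k$ is bounded below. Put
$$
Q:=\sup\{\rho(a)+\sigma(b):(a,b)\in\cW_f(\cA)\}.
$$

\begin{lemma}\label{L-4.2}
$\widehat S_f(\rho\|\sigma)\le Q$.
\end{lemma}

\begin{proof}
Adding $c(1+s)$ to $f(s)$ adds $c$ to $k$. By \eqref{F-3.2} and \eqref{F-4.1}, it therefore adds
$c\eta(1)$ to both sides. So we may assume that $k\ge1$, whence $Q\ge0$. We may also assume that
$Q<+\infty$.

Consider the $C^*$-algebra $\cB:=C([0,1],\cA)$. On its self-adjoint part $\cB_\sa$ define
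$$
m(z):=\inf\{\lambda>0:z(t)\le\lambda k(t)1\mbox{ for }0<t<1\}.
$$
This functional is finite and sublinear, and it vanishes when $z\le0$. On the subspace of affine
functions $z(t)=ta+(1-t)b$ define $\omega(z):=\rho(a)+\sigma(b)$. If $\lambda>m(z)$, then
$(a/\lambda,b/\lambda)\in\cW_f(\cA)$, so $\omega(z)\le\lambda Q$. Thus $\omega\le Qm$ on this
subspace. By the Hahn--Banach theorem, $\omega$ extends to a real linear functional with
$\omega\le Qm$ on all of $\cB_\sa$. In particular $\omega(z)\le0$ for $z\le0$, so the
complexification of $\omega$ is a positive functional on $\cB$.

Let $(\Pi,\cH,\xi)$ be its cyclic representation. Let $\pi$ be the restriction of $\Pi$ to the
constant functions, and let $T$ be the image of the central element $t\mapsto t1$. The values of
$\omega$ on affine functions say precisely that $(\pi,\cH,\xi,T)$ is a realization of
$\rho,\sigma$. Let $\nu$ be its distribution. For each $n$, the function $g_n:=\min\{k,n\}$ is
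real and continuous, so
$$
\int g_n\,d\nu=\omega(g_n1)\le Q\,m(g_n1)\le Q.
$$
Letting $n\to\infty$ gives $\int k\,d\nu\le Q$, and \eqref{F-3.2} finishes the proof.
\end{proof}

\begin{lemma}\label{L-4.3}
$Q\le S_f(p\|q)$ for every reverse test $(\Psi,p,q)$.
\end{lemma}

\begin{proof}
Let $(a,b)\in\cW_f(\cA)$ and apply $\Psi$ to \eqref{F-4.1}. Outside a single null set we have
$t\Psi(a)+(1-t)\Psi(b)\le k(t)$ for all rational $t\in(0,1)$, and hence for all $t\in[0,1]$ by
continuity. Taking $t=p/(p+q)$ wherever $p+q>0$, we obtain $p\Psi(a)+q\Psi(b)\le F(p,q)$ almost
everywhere. Integration gives $\rho(a)+\sigma(b)\le S_f(p\|q)$.
\end{proof}

\begin{lemma}\label{L-4.4}
If $\eta\ne0$, there is a completely positive map
$\Phi:\cA\to L^\infty([0,1],\nu_{\rho,\sigma})$ such that $(\Phi,t,1-t)$ is a reverse test for
$\rho,\sigma$. Here $t$ denotes the coordinate function.
\end{lemma}

\begin{proof}
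Take the cyclic realization $(\pi,\cH,\xi,T)$ and write $\nu:=\nu_{\rho,\sigma}$. The map
$g\mapsto g(T)\xi$ extends to an isometry $V:L^2(\nu)\to\cH$. Let $L^\infty(\nu)$ act on
$L^2(\nu)$ by multiplication. For bounded Borel $g$ we have $Vg=g(T)V$ as operators, and taking
adjoints gives $gV^*=V^*g(T)$. Hence
$$
\Phi(x):=V^*\pi(x)V
$$
commutes with $L^\infty(\nu)$. Since $L^\infty(\nu)$ is maximal abelian on $L^2(\nu)$
\cite[Theorem III.1.2]{Ta}, it follows that $\Phi(x)\in L^\infty(\nu)$. The map $\Phi$ is unital
and completely positive, and it is normal whenever $\pi$ is. Finally,
$\int g\,\Phi(x)\,d\nu=\<\xi,g(T)\pi(x)\xi\>$, which is $\rho(x)$ for $g=t$ and $\sigma(x)$ for
$g=1-t$.
\end{proof}

\begin{thm}\label{T-4.5}
For all $\rho,\sigma\in\cA_+^*$,
$$
\widehat S_f(\rho\|\sigma)=\int k\,d\nu_{\rho,\sigma}
=\min_{(\Psi,p,q)}S_f(p\|q)
=\sup_{(a,b)\in\cW_f(\cA)}\bigl(\rho(a)+\sigma(b)\bigr).
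$$
The minimum is over all reverse tests for $\rho,\sigma$, and it is attained with $\mu$ a Borel
probability measure on $[0,1]$.
\end{thm}

\begin{proof}
Suppose that $\eta\ne0$. Lemmas \ref{L-4.2}, \ref{L-4.3}, \ref{L-4.4} and Theorem \ref{T-3.3}
give, in this order,
$$
\widehat S_f(\rho\|\sigma)\le Q\le\inf_{(\Psi,p,q)}S_f(p\|q)
\le S_f(t\|1-t)=\int k\,d\nu_{\rho,\sigma}=\widehat S_f(\rho\|\sigma).
$$
Dividing $\nu_{\rho,\sigma}$ by $\eta(1)$ and multiplying the two densities by $\eta(1)$ makes
the measure a probability measure. If $\eta=0$, all the quantities vanish. In that case take a
point mass for $\mu$, take $p=q=0$, and let $\Psi$ be any state (normal in the normal case).
\end{proof}

\section{Monotonicity, lower semicontinuity and martingale convergence}

The next two theorems contain \cite[Theorems 2.9, 5.5 and 5.6]{Hi2} and their $C^*$-algebra
versions \cite[\S7]{Hi2}.

\begin{thm}\label{T-5.1}
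\begin{itemize}
\item[\rm(i)] If $\Lambda:\cA_0\to\cA$ is a unital positive map between unital $C^*$-algebras,
then $\widehat S_f(\rho\circ\Lambda\|\sigma\circ\Lambda)\le\widehat S_f(\rho\|\sigma)$.
\item[\rm(ii)] For $\lambda_1,\dots,\lambda_n\ge0$,
$\widehat S_f\bigl(\sum_i\lambda_i\rho_i\big\|\sum_i\lambda_i\sigma_i\bigr)
\le\sum_i\lambda_i\widehat S_f(\rho_i\|\sigma_i)$.
\item[\rm(iii)] $\widehat S_f$ is jointly lower semicontinuous in the
$\sigma(\cA^*,\cA)$-topology. In the normal case it is thus jointly lower semicontinuous in the
$\sigma(M_*,M)$-topology, and in the norm topology.
\item[\rm(iv)] For every $\psi\in\cA_+^*$,
$\lim_{\eps\searrow0}\widehat S_f(\rho+\eps\psi\|\sigma+\eps\psi)=\widehat S_f(\rho\|\sigma)$.
\end{itemize}
\end{thm}

\begin{proof}
We use the supremum in Theorem \ref{T-4.5}. If $(a,b)\in\cW_f(\cA_0)$, then
$(\Lambda(a),\Lambda(b))\in\cW_f(\cA)$, which gives (i). A supremum of weak* continuous linear
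functionals satisfies (ii) and (iii). Every $(a,b)\in\cW_f(\cA)$ has $a+b\le f(1)1$, so
$$
\widehat S_f(\rho+\eps\psi\|\sigma+\eps\psi)\le\widehat S_f(\rho\|\sigma)+\eps f(1)\psi(1).
$$
Together with (iii), this gives (iv).
\end{proof}

\begin{thm}\label{T-5.2}
Let $\{\cA_\alpha\}$ be an increasing net of $C^*$-subalgebras of $\cA$ containing $1$. Assume
either that their union is norm dense, or that we are in the normal case and
$\bigl(\bigcup_\alpha\cA_\alpha\bigr)''=M$. Then
$$
\widehat S_f(\rho|_{\cA_\alpha}\|\sigma|_{\cA_\alpha})\ \nearrow\ \widehat S_f(\rho\|\sigma).
$$
\end{thm}

\begin{proof}
By Theorem \ref{T-5.1}\,(i) the net increases and is bounded by $\widehat S_f(\rho\|\sigma)$.
Let $\cC$ be the norm closure of the union, and let $\eta:=\rho+\sigma$. Under either assumption
$\pi_\eta(\cC)$ is strongly dense in $\pi_\eta(\cA)$. So the cyclic realization remains cyclic
on restriction to $\cC$, and \eqref{F-3.2} gives
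$\widehat S_f(\rho|_\cC\|\sigma|_\cC)=\widehat S_f(\rho\|\sigma)$.

Let $(a,b)\in\cW_f(\cC)$ and $\delta>0$. By norm approximation, some $\cA_\alpha$ contains
self-adjoint elements $a',b'$ with $a-\delta1\le a'\le a$ and $b-\delta1\le b'\le b$. Then
$(a',b')\in\cW_f(\cA_\alpha)$, so
$$
\widehat S_f(\rho|_{\cA_\alpha}\|\sigma|_{\cA_\alpha})\ge\rho(a)+\sigma(b)-\delta\eta(1).
$$
Theorem \ref{T-4.5}, applied to $\cC$, completes the proof.
\end{proof}

We finish with maximality, which follows from the optimal reverse test just as in \cite{Hi2}.

\begin{cor}\label{C-5.3}
Let $D$ be a function of pairs of normal positive functionals on von Neumann algebras. Assume
that $D$ does not increase under composition with unital completely positive normal maps, and
that it equals the classical $f$-divergence on the algebras $L^\infty(X,\mu)$. Then
$D(\rho\|\sigma)\le\widehat S_f(\rho\|\sigma)$ for all $\rho,\sigma\in M_*^+$.
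\end{cor}

\begin{proof}
The minimizing reverse test $(\Psi,p,q)$ constructed above is completely positive and normal.
Hence $D(\rho\|\sigma)\le S_f(p\|q)=\widehat S_f(\rho\|\sigma)$.
\end{proof}

The standard $f$-divergence $S_f$ satisfies both assumptions on $D$
\cite[Theorem 4.1\,(iv) and Example 2.5]{Hi1}. So $S_f\le\widehat S_f$, which is
\cite[Theorem 6.4]{Hi2}.

\section{Closing remarks}

Operator convexity was used only for the inequality in \eqref{F-3.1}. The equality case of
Lemma \ref{L-3.2} does not need it. Therefore the existence of the limit \eqref{F-2.3}, the
integral formula \eqref{F-1.1} and Corollary \ref{C-3.4} hold for every convex function $f$ on
$(0,+\infty)$.

The proof never distinguishes whether $f(0^+)$ or $\lim_{s\to\infty}f(s)/s$ is finite, and it
makes no assumption on the supports of $\rho,\sigma$. The monotone limit \eqref{F-2.4} and the
truncations $\min\{k,n\}$ handle all these cases together. Since they are used only as scalar
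functions, the approximations need not be operator convex. This is why no integral
representation of $f$ is required.

\end{document}
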